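\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{declaration}[theorem]{Declaration}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\alph*)}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*$^\circ$}
\newcommand{\Hi}{\mathbb H}
\newcommand{\dd}{\mathcal D}
\newcommand{\hh}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\St}{\mathbb S}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{The Size of a Poset That Adds a Model\\ of an Infinitary Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

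\begin{abstract}
Assuming a proper class of inaccessible cardinals, Kasum and Veli\v ckovi\'c characterized by games the infinitary propositional formulas to which a proper, semiproper, or stationary set preserving poset adds a model. We prove such a characterization in $\ZFC$, and in an exact form: Player II wins the game at $\nu$ if and only if a poset of size at most $\nu$ suffices. We then ask how large $\nu$ must be for formulas of size $\lambda\geq2^{\aleph_0}$. In the proper case, $\ZFC$ refutes the bounds given by the next inaccessible and the next Mahlo cardinal. In the other two cases, $\lambda^{++}$ is necessary whenever $\lambda^{\aleph_0}=\lambda$, it is consistent relative to large cardinals that $\lambda^{++}$ always suffices, and in $L$ there is no $\Sigma_2$-definable bound.
\end{abstract}
\tableofcontents

\section{Introduction}

An infinitary propositional formula is \emph{consistent} if it has a model in some generic extension. This property is decided by the Model Existence Game, which is played on the subformulas of the formula. The matter is harder if the extension has to be proper, semiproper, or stationary set preserving. We denote these three classes of posets by $\mathrm p$, $\mathrm{sp}$ and $\mathrm{ssp}$, and we let $\Gamma$ stand for any of them.

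\begin{definition}
Let $\phi$ be an infinitary propositional formula. Its \emph{size} $|\phi|$ is $|\mathrm{trcl}(\{\phi\})|+\aleph_1$. We write $\ell_\Gamma(\phi)$ for the least uncountable cardinal $\nu$ such that some poset in $\Gamma$ of size at most $\nu$ adds a model of $\phi$. If there is none, then $\ell_\Gamma(\phi):=\infty$. The formula is \emph{$\Gamma$-consistent} iff $\ell_\Gamma(\phi)<\infty$.
\end{definition}

Clearly $\ell_{\mathrm{ssp}}\leq\ell_{\mathrm{sp}}\leq\ell_{\mathrm p}$. Kasum and Veli\v ckovi\'c \cite{KV} associate a game with $\phi$, $\Gamma$ and a beth-fixed point $\kappa$. Their main theorem says that, given a proper class of inaccessibles, $\phi$ is $\Gamma$-consistent exactly when Player II wins at some inaccessible $\kappa$. For an inaccessible $\kappa>|\phi|$, their proofs show that Player II wins if $\ell_\Gamma(\phi)<\kappa$, and only if $\ell_\Gamma(\phi)\leq\kappa$.

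The inaccessibles cannot be removed without changing the games.\footnote{For some $M\ni\kappa$, Player II has to find $\lambda<\kappa$ with $\kappa\cap\mathrm{Hull}(M,V_\lambda)\subseteq\lambda$. If $\kappa$ is singular, then such a $\lambda$ exceeds $\mathrm{cf}(\kappa)$, which makes the hull cofinal in $\kappa$. So Player II loses unless $\kappa$ is inaccessible.} We keep the three kinds of questions used in \cite{KV}, but we change the side conditions. In the game $\Game^\Gamma_\nu$ they are definable sets of countable models. In the game $\Game^\Gamma_{H(\kappa)}$ they are ordinary countable elementary submodels of $H(\kappa)$. Our first result has no large cardinal hypothesis, and it computes $\ell_\Gamma$ exactly above $|\phi|$.

\begin{theorem}\label{A}
Suppose that $\phi$ is consistent. Then the following holds.
\begin{parts}
\item For every cardinal $\nu\geq|\phi|$, Player II has a winning strategy in $\Game^\Gamma_\nu$ if and only if $\ell_\Gamma(\phi)\leq\nu$.
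\item For every regular $\kappa>|\phi|$, Player II has a winning strategy in $\Game^\Gamma_{H(\kappa)}$ if $\ell_\Gamma(\phi)<\kappa$, and only if $\ell_\Gamma(\phi)\leq2^{<\kappa}$.
\end{parts}
Thus, in either family, $\phi$ is $\Gamma$-consistent if and only if Player II wins one of the games, and then Player II wins all sufficiently large ones.
\end{theorem}

Unlike the Model Existence Game, this characterization and that of \cite{KV} involve a search through the cardinals. One would prefer a single game whose size can be read off from $|\phi|$, such as the game at the next inaccessible. In the proper case that game is provably not enough.

\begin{theorem}\label{B}
Suppose that $\lambda\geq2^{\aleph_0}$ is a cardinal and that $Q(x)$ is a $\Pi_1$ formula with parameters in $H(\lambda^+)$. Then there is a formula $\phi$ of size $\lambda$ which is proper-consistent if and only if some cardinal $\gamma\geq\lambda$ satisfies $Q$. For the least such $\gamma$, we have $\ell_{\mathrm p}(\phi)=2^\gamma$.
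\end{theorem}

Being a beth-fixed point, being inaccessible and being Mahlo are $\Pi_1$ properties. For example, if $\kappa$ is the least Mahlo cardinal, there is a proper-consistent formula of size $2^{\aleph_0}$ for which Player II loses the game of \cite{KV} at every inaccessible up to and including $\kappa$.

For the other two classes, the question is independent of $\ZFC$, and the best possible bound is $\lambda^{++}$.

\begin{theorem}\label{C}
\hfill
\begin{parts}
\item If $\lambda$ is infinite and $\lambda^{\aleph_0}=\lambda$, there is a formula $\phi$ of size $\lambda$ such that
$$\lambda^{++}\leq\ell_{\mathrm{ssp}}(\phi)\leq\ell_{\mathrm{sp}}(\phi)\leq\ell_{\mathrm p}(\phi)\leq2^{\lambda^+}.$$
\item If there is a Mahlo limit of supercompact cardinals, then there is a model of $\ZFC+\MM$ with a proper class of inaccessibles in which every ssp-consistent $\phi$ satisfies
$$\ell_{\mathrm{ssp}}(\phi)=\ell_{\mathrm{sp}}(\phi)\leq|\phi|^{++}.$$
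\item Suppose that $\lambda\geq2^{\aleph_0}$ and $V=L[A]$ with $A\subseteq\lambda$. For every $\Sigma_2$ sentence $\sigma$ with parameters in $H(\lambda^+)$, there is a formula $\phi$ of size $\lambda$ which is $\Gamma$-consistent if and only if $\sigma$ holds. In that case $\ell_\Gamma(\phi)=2^\gamma$, where $\gamma>\lambda$ is the least cardinal with $H(\gamma)\models\sigma$.
\end{parts}
\end{theorem}

In the model of part (b), the single game $\Game^\Gamma_{|\phi|^{++}}$ decides semiproper and ssp consistency. By part (a), no model has a smaller bound at any $\lambda=\lambda^{\aleph_0}$. We do not determine the best bound at cardinals of countable cofinality.

The closest earlier upper bound comes from work of Woodin and Viale.\footnote{See \cite[Theorem 2.53]{Woo} and \cite{Via16}.} Under $\MM$, ssp posets are absorbed by ssp restrictions of stationary towers, so $\ell_{\mathrm{ssp}}(\phi)$, if not $\infty$, is at most the next Woodin cardinal. Our proof of (b) adapts instead the antichain catching of Foreman, Magidor and Shelah \cite{FMS}. The closest earlier lower bound is due to Goldstern and Shelah \cite{GS}, who seal the branches of a tree in order to certify cardinals of $L$. Part (c) is a form of their idea. The point of Theorems \ref{B} and \ref{C}(a) is that no canonical inner model is needed. These proofs also draw on the guessing models of Viale and Wei\ss\ \cite{VW} and on the approximation arguments of Hamkins \cite{Ham}.

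The paper is arranged as follows.
\begin{description}
\item[Sec. \ref{prelim}] We fix the terminology and recall some standard facts.
\item[Sec. \ref{games}] We define the games and prove Theorem \ref{A}.
\item[Sec. \ref{lower}] We prove Theorem \ref{B} and parts (a) and (c) of Theorem \ref{C}.
\item[Sec. \ref{upper}] We prove part (b) of Theorem \ref{C}.
\item[Sec. \ref{AS}] We remove the inaccessible from the sufficient condition for ssp consistency given in \cite{KV}.
\end{description}

\section{Problems and Names}\label{prelim}

We work with the following notion from \cite{KV}.

\begin{definition}
A \emph{problem} is a pair $(\Hi,\dd)$, where $\Hi$ is a poset with a maximum in which any two compatible $w,w'$ have an infimum $ww'$, and $\dd$ is a family of predense subsets of $\Hi$. A \emph{solution} is a filter on $\Hi$ which meets every member of $\dd$.
\end{definition}

\begin{lemma}\label{problem}
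For every consistent $\phi$, there is a problem in $H(|\phi|^+)$ which has a solution in exactly those generic extensions in which $\phi$ has a model.
\end{lemma}
\begin{proof}
Let $\Hi$ consist of the finite assignments of truth values to subformulas of $\phi$ which agree with some model of $\phi$ in some generic extension, ordered by reverse inclusion. For each subformula $\psi$, put into $\dd$ the dense set of all $w$ such that $w(\psi)$ is defined and the following holds: if $w$ makes $\psi$ a true disjunction or a false conjunction, then $w$ gives the same value to one of the immediate subformulas of $\psi$. The union of a solution respects all connectives and makes $\phi$ true. Conversely, the finite parts of the truth function of a model form a solution.
\end{proof}

An \emph{ordinal name} for a poset $\Q$ is a function from a maximal antichain into $\omega_1$, regarded as a name. For a set $M$, we write $\delta_M:=M\cap\omega_1$ and
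$$M[q]:=\{f(q):f\in M\text{ is a function and }q\in\mathrm{dom}(f)\}.$$
A condition $b$ is \emph{$M$-generic} iff $E\cap M$ is predense below $b$ for every dense $E\in M$. It is \emph{$M$-semigeneric} iff $b\Vdash\tau<\delta_M$ for every ordinal name $\tau\in M$.

\begin{lemma}\label{standard}
Suppose that $\nu\geq\omega_1$, $\Q\in H(\nu^+)$, and $\theta=(2^\nu)^+$.
\begin{parts}
\item $\Q$ is (semi)proper iff for club many countable $M\prec H(\theta)$, each $b\in\Q\cap M$ has an $M$-(semi)generic extension. In that case, this holds for every countable $M\prec H(\theta)$ with $\Q\in M$.
\item $\Q$ is ssp iff for all $b\in\Q$, all stationary $S\subseteq\omega_1$ and all sequences $(\tau_\alpha:\alpha<\omega_1)$ of ordinal names, there are $c\leq b$ and an infinite $\delta\in S$ such that $c\Vdash\tau_\alpha<\delta$ for all $\alpha<\delta$.
\item The statement $\Q\in\Gamma$ is expressible in $H(\theta)$.
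\end{parts}
\end{lemma}
\begin{proof}
The conditions, countable ordinals, dense sets and ordinal names form a set of size at most $2^\nu$, and only the trace of $M$ on this set matters. Hence a function generating a witnessing club can be found in $H(\theta)$, and then in $M$. This gives (a). Part (b) holds because the closure points of functions $\omega_1\to\omega_1$ generate the club filter. Part (c) follows from these descriptions.
\end{proof}

\section{The Games}\label{games}

\begin{declaration}
We fix $\Gamma$, a consistent $\phi$, and the problem $(\Hi,\dd)$ of Lemma \ref{problem}. We also fix a set $I$ of \emph{labels} and a cardinal $\nu\geq|I|$ in one of two ways.
\begin{parts}
\item For $\Game^\Gamma_\nu$, we are given $\nu\geq|\phi|$ and we let $I:=\nu$.
\item For $\Game^\Gamma_{H(\kappa)}$, we are given a regular $\kappa>|\phi|$, we let $I$ be the set of countable $N\prec H(\kappa)$, and we let $\nu:=2^{<\kappa}$.
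\end{parts}
Let $\theta:=(2^\nu)^+$, let $\lhd$ be a wellordering of $H(\theta)$, and let
$$\hh:=(H(\theta),\in,\lhd,\Hi,\dd,I).$$
A \emph{side model} is a countable $M\prec\hh$.
\end{declaration}

Each label $i$ stands for a set $X_i$ of side models. In case (a), enumerate the formulas of $\hh$ in two free variables as $(\chi_n:n<\omega)$ and put
$$X_{\omega\cdot\beta+n}:=\{M:\hh\models\chi_n[M,\beta]\}.$$
In case (b), put $X_N:=\{M:M\cap H(\kappa)=N\}$. The members of $X_i$ play the role of the liftings of a virtual model in \cite{KV}.

\begin{definition}
A \emph{precondition} is a pair $p=(w_p,s_p)$ with $w_p\in\Hi$ and $s_p\subseteq I$ finite.\footnote{We do not require side conditions to form chains. Unrestricted finite sets of models are also used by Jakob and Krueger \cite{JK}.} We set $p\leq q$ iff $w_p\leq w_q$ and $s_p\supseteq s_q$. The largest precondition is $o:=(1_\Hi,\emptyset)$. A side model is \emph{active} in $p$ iff it belongs to $X_i$ for some $i\in s_p$.
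\end{definition}

\begin{definition}
The game \emph{from $p$} starts with $p_{-1}:=p$. In round $n<\omega$, Player I asks a question and Player II answers with a precondition $p_n\leq p_{n-1}$. There are three kinds of questions.
\begin{enumerate}[label=\Roman*.]
\item The question is some $D\in\dd$. Then $w_{p_n}$ must extend a member of $D$.
\item If $\Gamma\neq\mathrm{ssp}$, the question is a side model $M$ with $p_{n-1}\in M$. Then $M$ must be active in $p_n$.

If $\Gamma=\mathrm{ssp}$, the question is a pair $(x,S)$ with $x\in H(\theta)$ and $S\subseteq\omega_1$ stationary. Then some side model $M$ with $x\in M$ and $\delta_M\in S$ must be active in $p_n$.
\item The question is a pair $(M,E)$, where $M$ is active in $p_{n-1}$ and $E\in M$ is a set of preconditions containing $p_{n-1}$. Then $p_n$ must extend some $q\in E$ such that $q\in M$ (if $\Gamma=\mathrm p$) or $M[q]\cap\omega_1=\delta_M$ (otherwise).
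\end{enumerate}
Player II wins by answering in every round. The games of Theorem \ref{A} are the games from $o$. We let $\cc$ be the set of preconditions from which Player II has a winning strategy.
\end{definition}

\begin{proposition}\label{sound}
If $o\in\cc$, then $\cc$ is a poset in $\Gamma$ of size at most $\nu$ which adds a solution.
\end{proposition}
\begin{proof}
We argue as in \cite{KV}.
\begin{steps}
\item The rules of round $n$ depend only on $p_{n-1}$. Hence every legal question at a member of $\cc$ has an answer in $\cc$.
\item By questions of the first kind, if $g\subseteq\cc$ is generic, then $\{w:\exists p\in g,\ w_p\leq w\}$ is a solution.
\item Suppose that $M$ is active in $p\in\cc$ and that $\cc\in M$. We claim that $p$ is $M$-generic if $\Gamma=\mathrm p$, and $M$-semigeneric otherwise. Let $E\in M$ be dense in $\cc$ and let $r\leq p$ be in $\cc$. We may assume that $r\in E$. An answer in $\cc$ to the question $(M,E)$ at $r$ shows that $r$ is compatible with some $q\in E$ as in rule III. This settles the proper case. In the other cases, apply this to the set $E$ of conditions deciding a given ordinal name $\tau\in M$. The value that $q$ gives to $\tau$ lies in $M[q]\cap\omega_1=\delta_M$. So $p\Vdash\tau<\delta_M$.
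\item If $\Gamma\neq\mathrm{ssp}$, questions of the second kind now verify Lemma \ref{standard}(a). If $\Gamma=\mathrm{ssp}$, the question $(x,S)$ with $x=(\cc,(\tau_\alpha:\alpha<\omega_1))$ verifies Lemma \ref{standard}(b).\qedhere
\end{steps}
\end{proof}

\begin{proposition}\label{complete}
Suppose that $\ell_\Gamma(\phi)\leq\nu$ in case (a), or that $\ell_\Gamma(\phi)<\kappa$ in case (b). Then $o\in\cc$.
\end{proposition}
\begin{proof}
In this proof, ``$M$-good'' means $M$-generic if $\Gamma=\mathrm p$, and $M$-semigeneric otherwise.
\begin{steps}
\item Consider the pairs $(\Q,\dot F)$ such that $\Q\in\Gamma$, the underlying set of $\Q$ is a cardinal, and $\dot F$ is a nice $\Q$-name for a solution. Minimize the cardinal, and then take the $\lhd$-least pair. By Lemma \ref{standard}(c), this pair is definable in $\hh$, so it belongs to every side model.
\item We define what it means for $b\in\Q$ to \emph{secure} a label. In case (a), let $\chi_n[M,\beta]$ say that $\beta$ is an $M$-good condition of $\Q$. Then $b$ secures exactly the labels $\omega\cdot\beta+n$ with $b\leq_\Q\beta$. In case (b), $b$ secures $N$ iff $b$ is $N$-good; here all dense sets and ordinal names for $\Q$ lie in $H(\kappa)$. In both cases the relation is definable in $\hh$, it persists when $b$ is strengthened, and for every side model $M$,
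\begin{equation}\label{secure}
b\text{ is }M\text{-good}\iff b\text{ secures some }i\text{ with }M\in X_i.
\end{equation}
\item Say that $b$ \emph{witnesses} $p$ iff $b\Vdash w_p\in\dot F$ and $b$ secures every label in $s_p$. This relation is also definable, and $1_\Q$ witnesses $o$. It suffices to show that if $b$ witnesses $p$, then every legal question at $p$ has an answer which has a witness.
\item \textbf{Case I.} The question is $D$. Find $c\leq b$ and $w\in D$ with $c\Vdash w\in\dot F$. Then $c$ witnesses $(w_pw,s_p)$.
\item \textbf{Case II.} Suppose first that the question is $M$. Since $p\in M$, we may assume by elementarity that $b\in M$. Let $c\leq b$ be $M$-good.

Suppose next that the question is $(x,S)$. Let $M_\alpha$ be the Skolem hull of $\alpha\cup\{x\}$ in $\hh$, and let $G\ni b$ be generic. In $V[G]$, there are club many $\alpha<\omega_1$ such that $\delta_{M_\alpha}=\alpha$ and all ordinal names in $M_\alpha$ have values below $\alpha$. Choose such an $\alpha\in S$, put $M:=M_\alpha$, and let $c\leq b$ force this property. Then $c$ is $M$-good.

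In either situation, (\ref{secure}) gives a label $i$ with $M\in X_i$ such that $c$ witnesses $(w_p,s_p\cup\{i\})$.
\item \textbf{Case III.} The question is $(M,E)$. By (\ref{secure}), $b$ is $M$-good. Let $\dot q\in M$ name the $\lhd$-least member of $E$ that has a witness in the generic filter, or $o$ if there is none. Let $G\ni b$ be generic and put $q:=\dot q^G$. Since $p\in E$, we have that $q\in E$ and that $q$ has a witness in $G$.

If $b$ is $M$-generic, then $q\in M$. Suppose that $b$ is $M$-semigeneric, $f\in M$, and $f(q)<\omega_1$. Then $f(q)$ is the value of an ordinal name in $M$, so $f(q)<\delta_M$. Thus $q$ is as rule III requires. Finally, some $c\in G$ witnesses both $p$ and $q$, and so it witnesses $(w_pw_q,s_p\cup s_q)$.\qedhere
\end{steps}
\end{proof}

Propositions \ref{sound} and \ref{complete} prove Theorem \ref{A}. In particular, the winner of $\Game^\Gamma_\nu$ does not depend on $\lhd$.

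\section{Formulas That Need Large Posets}\label{lower}

We describe a formula whose models code a transitive structure $N$ of size $\aleph_1$. The formula mentions only a small part of $V$. Nevertheless, in a proper extension, $N$ will have to contain every ground model subset of a certain ordinal, however large that ordinal is.

\begin{declaration}
We fix a cardinal $\lambda\geq2^{\aleph_0}$, a transitive set $t\supseteq H(\omega_1)\cup\{\lambda\}$ of size $\lambda$, and a first-order formula $\chi(x)$ with parameters in $t$. The letter $W$ denotes a generic extension in which $\omega_1$ is preserved.
\end{declaration}

\begin{definition}\label{cert}
A \emph{certificate} in $W$ is a tuple $(N,\gamma,(a_\xi:\xi<\omega_1),f,B)$ with the following properties.
\begin{parts}
\item $N\supseteq t$ is a transitive model of $\ZFC^-$ of size $\aleph_1$, and $N$ satisfies ``$\gamma$ is a cardinal, $\gamma\geq\lambda$, and $\chi(\gamma)$''.
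\item $(a_\xi:\xi<\omega_1)$ is a continuous $\subseteq$-increasing sequence of countable sets with union $\gamma$, and each $a_\xi$ belongs to $N$.
\item Let $T$ be the tree of pairs $(\xi,x)$ with $x\in N$ and $x\subseteq a_\xi$, where $(\xi,x)<(\zeta,y)$ iff $\xi<\zeta$ and $x=y\cap a_\xi$. Then $f:T\to\omega$, $B:T\to N$, and whenever $s<(\zeta,y)$ and $f(s)=f(\zeta,y)$, we have $y=B(s)\cap a_\zeta$.
\end{parts}
The certificate is \emph{strict} iff $a_\xi\cap\lambda\in t$ for all $\xi$.
\end{definition}

\begin{lemma}\label{code}
There is a formula of size $\lambda$ which has a model in any given $W$ if and only if $W$ contains a certificate. The same holds for strict certificates.
\end{lemma}
\begin{proof}
We use propositional letters for a binary relation $E$ on $\omega_1$, for a point $c<\omega_1$, and for the graphs of functions
$$e:t\to\omega_1,\quad a:\omega_1\to\omega_1,\quad f:\omega_1^2\to\omega,\quad B:\omega_1^2\to\omega_1,\quad r_\xi:\xi\to\omega_1\ \ (\xi<\omega_1).$$
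Quantifiers over $\omega_1$ and over $t$ become conjunctions and disjunctions of length at most $\lambda$. So we can assert the following.
\begin{parts}
\item The letters describe objects of the listed types, and $(\omega_1,E)\models\ZFC^-$.
\item If $\alpha,\beta<\xi$ and $\alpha E\beta$, then $r_\xi(\alpha)<r_\xi(\beta)$.
\item For $x\in t$, the $E$-members of $e(x)$ are exactly the $e(y)$ with $y\in x$.
\item The $E$-members of each $a(\xi)$ are bounded in $\omega_1$.
\item The remaining requirements of Definition \ref{cert}, and strictness if desired, hold with $E$, $c$, $a(\xi)$, $e(x)$ in place of $\in$, $\gamma$, $a_\xi$, $x$.
\end{parts}
Since $\omega_1$ is preserved, (b) makes $E$ wellfounded. By (c), the transitive collapse sends $e(x)$ to $x$. So a model yields a certificate. Conversely, a certificate and a bijection $\omega_1\to N$ yield a model.
\end{proof}

\begin{lemma}\label{exist}
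Suppose that $\gamma\geq\lambda$ is a cardinal and $H(\gamma^+)\models\chi(\gamma)$. Then a proper poset of size at most $2^\gamma$ adds a certificate in which every $a_\xi$ is a countable set of $V$.
\end{lemma}
\begin{proof}
Let $N:=H(\gamma^+)^V$.
\begin{steps}
\item A \emph{chain} is a continuous sequence $(K_\xi:\xi\leq\zeta)$, with $\zeta<\omega_1$, of countable subsets of $N$ such that $K_\xi\cup\{K_\xi\}\subseteq K_{\xi+1}$. Let $\mathbb P$ consist of the finite subfunctions of chains, ordered by reverse inclusion. Then $|\mathbb P|=2^\gamma$. A chain can be prolonged to any greater countable length, and so as to include any given element of $N$. By density, $\mathbb P$ adds a continuous increasing sequence $(K_\xi:\xi<\omega_1)$ with union $N$.
\item\label{strong} Let $M$ be a countable elementary submodel of a large $H(\theta)$ with $\mathbb P,N\in M$, let $\delta:=\delta_M$, and let $p\in\mathbb P\cap M$. Take a chain in $M$ that contains $p$, and prolong it $\omega$ times inside $M$ so that the lengths converge to $\delta$ and the entries exhaust $M\cap N$. This shows that $q:=p\cup\{(\delta,M\cap N)\}$ is a condition.

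If $r\leq q$, then $r\rest\delta\in M$. Moreover, every $s\leq r\rest\delta$ in $M$ is compatible with $r$. Indeed, the same construction gives a chain through $s$ whose entry at $\delta$ is $M\cap N$, and above $\delta$ we continue with a chain through $r$. Hence $q$ is $M$-generic, and $\mathbb P$ is proper.
\item\label{approx} In $V^{\mathbb P}$, if $A\subseteq\gamma$ and $A\cap K_\xi\in V$ for all $\xi$, then $A\in V$.\footnote{This is Mitchell's argument for strongly generic conditions \cite{Mit}.} To see this, let $p$ force the hypothesis for $\dot A$, take $M\ni\dot A$ and $q$ as in \ref{strong}, and let $r\leq q$ decide $\dot A\cap M$. Then $r\rest\delta$ decides ``$\alpha\in\dot A$'' for all $\alpha\in M\cap\gamma$, since otherwise some extension of it in $M$ would contradict $r$. By elementarity, $r\rest\delta\leq p$ decides all of $\dot A$.
\item Work in $V^{\mathbb P}$. Put $a_\xi:=K_\xi\cap\gamma$ and form the tree $T$. We seal its branches by Baumgartner's method \cite{Bau}. Enumerate $\mathcal P(\gamma)^V$ as $(A_\eta:\eta<\omega_1)$. For $s=(\xi,x)\in T$, let $\eta(s)$ be least such that $A_{\eta(s)}\cap a_\xi=x$. The function $\eta$ is nondecreasing along $T$. Let $m(s)$ be the least node $s'\leq s$ with $\eta(s')=\eta(s)$, and let $T_0$ be the range of $m$.
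\item The tree $T_0$ has no uncountable linearly ordered subset. By \ref{approx}, such a subset would determine some $A_{\eta^*}$, and along it $\eta$ would be strictly increasing and bounded by $\eta^*<\omega_1$.
\item By \cite{BMR}, the finite partial functions $T_0\to\omega$ which give distinct values to distinct comparable nodes form a ccc poset. Let $f_0$ be the generic function, and set $f(s):=f_0(m(s))$ and $B(s):=A_{\eta(s)}$. If $s<s'$ and $f(s)=f(s')$, then $m(s)=m(s')$, so $\eta(s)=\eta(s')$. Hence we have a certificate.
\item The conditions of the second poset belong to $N$, so the two-step iteration has a dense subset of size $2^\gamma$.\qedhere
\end{steps}
\end{proof}

\begin{lemma}\label{rigid}
Suppose that $(N,\gamma,(a_\xi)_\xi,f,B)$ is a certificate in $W$.
\begin{parts}
\item If $A\in W$ is a subset of $\gamma$ and $A\cap a_\xi\in N$ for uncountably many $\xi$, then $A\in N$.
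\item If $\beta\leq\gamma$ is an infinite cardinal of $V$ or of $N$, and $a_\xi\cap\beta\in V$ for uncountably many $\xi$, then $H(|\beta|^+)^V\subseteq N$.
\end{parts}
\end{lemma}
\begin{proof}
(a) The function $f$ is constant on uncountably many nodes of the form $(\xi,A\cap a_\xi)$. If $s$ is the least of them, then $A\cap a_\zeta=B(s)\cap a_\zeta$ for unboundedly many $\zeta$. So $A=B(s)\cap\gamma\in N$.

(b) Let $A\in\mathcal P(\beta)^V$ and suppose that $a:=a_\xi\cap\beta\in V$. The order isomorphism $\pi$ of $a$ onto a countable ordinal belongs both to $V$ and to $N$. Hence $\pi[A\cap a]\in H(\omega_1)^V\subseteq N$, and so $A\cap a_\xi=A\cap a\in N$. By (a), $A\in N$. Since $\beta$ is closed under G\"odel pairing and $N$ is closed under transitive collapses, the conclusion follows.
\end{proof}

A poset of size at most $\nu$ preserves $\nu^+$. Thus, for uncountable $\nu$, if such a poset gives a cardinal $\rho$ of $V$ the cardinality $\aleph_1^V$, then $\rho\leq\nu$. We use this in each of the next three proofs.

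\begin{proof}[Proof of Theorem \ref{B}]
Let $\chi:=Q$, put its parameters into $t$, and let $\phi$ be given by Lemma \ref{code}.
\begin{steps}
\item If a cardinal $\gamma\geq\lambda$ satisfies $Q$, then it does so in $H(\gamma^+)$. By Lemma \ref{exist}, $\ell_{\mathrm p}(\phi)\leq2^\gamma$.
\item Conversely, suppose that a proper extension $W$ contains a certificate. Every tail of $(a_\xi:\xi<\omega_1)$ enumerates a club in $[\gamma]^{\leq\omega}$. By properness, $([\gamma]^{\leq\omega})^V$ is stationary in $W$. Hence $a_\xi\in V$ for uncountably many $\xi$.
\item By Lemma \ref{rigid}(b), $H(|\gamma|^+)^V\subseteq N$. Therefore $\gamma$ is a cardinal of $V$. The $\Pi_1$ statement $Q(\gamma)$ passes from $N$ down to $H(\gamma^+)^V$, and then to $V$ by L\'evy absoluteness.
\item Since $\mathcal P(\gamma)^V\subseteq N$ and $N$ has size $\aleph_1$ in $W$, the poset has size at least $2^\gamma$.\qedhere
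\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(c)]
For every cardinal $\gamma>\lambda$, we have $L_\gamma[A]=H(\gamma)\prec_{\Sigma_1}V$. So $\sigma$ is true if and only if it holds in one of these structures. Put $A$ and the parameters of $\sigma$ into $t$, and let $\chi(x)$ say that $V=L[A]$, $x>\lambda$ and $L_x[A]\models\sigma$. Lemma \ref{exist} gives the upper bound.

In any certificate, $N$ is a level of $L[A]$, so every $a_\xi$ belongs to $V$. By Lemma \ref{rigid}(b), $\gamma$ is a cardinal of $V$ and $\mathcal P(\gamma)^V\subseteq N$. Hence $H(\gamma)^V\models\sigma$, and the poset has size at least $2^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(a)]
Choose $t\supseteq[\lambda]^{\leq\omega}$, let $\chi(x)$ say that $x>\lambda$, and let $\phi$ describe strict certificates. Lemma \ref{exist} with $\gamma=\lambda^+$ gives $\ell_{\mathrm p}(\phi)\leq2^{\lambda^+}$. Let $W$ contain a strict certificate, and let $\mu:=(\lambda^+)^V$ and $\rho:=(\lambda^{++})^V$. It suffices to show that $\rho$ is collapsed.
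\begin{steps}
\item By Lemma \ref{rigid}(b), $H(\mu)^V\subseteq N$. Hence $\mu\leq\gamma$, and $\mu$ has size $\aleph_1$ in $W$.
\item Suppose that $\mathrm{cf}^W(\mu)=\omega_1$, and let $A\in\mathcal P(\mu)^V$. For each $\xi$, there is $\beta<\mu$ with $a_\xi\cap\mu\subseteq\beta$. Then $A\cap a_\xi=(A\cap\beta)\cap a_\xi\in N$. By Lemma \ref{rigid}(a), $\mathcal P(\mu)^V\subseteq N$, so $\rho$ is collapsed.
\item Suppose that $\mathrm{cf}^W(\mu)=\omega$. Here we repeat an argument of Shelah \cite{She82}. In $V$, fix unbounded sets $A_\alpha\subseteq\mu$, for $\alpha<\rho$, with pairwise bounded intersections. Every proper initial segment of this sequence can be made pairwise disjoint by removing a bounded part of each set.

In $W$, write $\mu$ as an increasing union of countable sets $c_\xi$, $\xi<\omega_1$. For each $\alpha$, some $A_\alpha\cap c_\xi$ is unbounded in $\mu$. If $\rho=\omega_2^W$, then one $\xi$ works for $\aleph_2$ many $\alpha$, and the first $\omega_1$ of these are bounded in $\rho$. This produces uncountably many pairwise disjoint nonempty subsets of $c_\xi$, which is absurd.\qedhere
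\end{steps}
\end{proof}

\section{A Consistent Upper Bound}\label{upper}

The last proof suggests that a small poset should give $\lambda^+$ countable cofinality. We will force with stationary sets that concentrate on this cofinality.

\begin{declaration}
We fix a cardinal $\lambda\geq\omega_1$ and let $\mu:=\lambda^+$.
\end{declaration}

A family of subsets of $K$ is \emph{stationary in $K$} iff for every $h:K^{<\omega}\to K$, some member of the family is closed under $h$. We will use pressing down: a choice function on a stationary family is constant on a stationary subfamily. ``$\mu$-closed'' refers to sequences of length less than $\mu$, and similarly for directed closure.

\begin{definition}
A set $X$ is \emph{thin} iff $\omega_1\subseteq X$, $|X|=\aleph_1$, and there are sets $Z_n\in X$ of size at most $\lambda$ such that $X\subseteq\bigcup_{n<\omega}Z_n$.

The principle $\mathsf R(\lambda)$ asserts the following. If $\theta>\mu$ is regular and $\mathcal S$ is a family of thin sets which is stationary in $H(\theta)$, then there is $K$ of size $\mu$ such that $\mu\subseteq K\subseteq H(\theta)$ and $\mathcal S\cap\mathcal P(K)$ is stationary in $K$.
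\end{definition}

In this situation, for a bijection $e:\mu\to K$, the set
$$\mathcal S^e:=\{x\subseteq\mu:e[x]\in\mathcal S\text{ and }e[x]\cap\mu=x\}$$
is stationary in $\mu$. Let $P_0$ be the set of all $x\subseteq\mu$ such that $\omega_1\subseteq x$, $|x|=\aleph_1$, and the order type of $x$ has cofinality $\omega$.

\begin{lemma}\label{thin}
Suppose that $\theta>\mu$ is regular.
\begin{parts}
\item If $p\subseteq P_0$ is stationary in $\mu$ and $y\in H(\theta)$, there is a thin $X\prec H(\theta)$ with $y\in X$ and $X\cap\mu\in p$.
\item If $X\prec H(\theta)$ is thin and $a\in A\in X$, then $X\cup\{a\}\subseteq X[a]\prec H(\theta)$ and $X[a]$ is thin.
\item A countable union of thin sets is thin.
\item A stationary family $\mathcal S$ of thin subsets of $H(\theta)$ remains stationary in $H(\theta)^V$ after $\mu$-closed forcing.
\end{parts}
\end{lemma}
\begin{proof}
(a) Add a wellordering and the constant $y$ to $H(\theta)$. Take $x\in p$ whose Skolem hull $X$ satisfies $X\cap\mu=x$, and let $(\eta_n:n<\omega)$ be cofinal in $x$. For each definable Skolem function $h$ of arity $k$, the set $h[\eta_n^k]$ belongs to $X$ and has size at most $\lambda$. These sets cover $X$.

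(b) Elementarity follows from the Tarski--Vaught test, since witnesses can be chosen by a function on $A$. If the sets $Z_n$ witness that $X$ is thin, then the sets $Z_n[a]\in X[a]$ do so for $X[a]$. Part (c) is clear.

(d) Let $r$ force that $\dot h$ maps the finite sequences from $H(\theta)^V$ into $H(\theta)^V$. Consider the finite sequences $z=(Z_0,\dots,Z_n)$ of members of $H(\theta)$ of size at most $\lambda$. Put $r_\emptyset:=r$, and use the closure to choose $r_z\leq r_{z\rest n}$ deciding the restriction of $\dot h$ to $(Z_0\cup\dots\cup Z_n)^{<\omega}$ to be some $h_z\in H(\theta)$. Take $X\in\mathcal S$ elementary in $(H(\theta),\in,z\mapsto h_z)$, and let $(Z_n:n<\omega)$ witness that $X$ is thin. A lower bound of the conditions $r_{(Z_0,\dots,Z_n)}$ forces that $X$ is closed under $\dot h$.
\end{proof}

Thinness may be lost after $\omega_1$ applications of part (b), so we will not try to catch $\aleph_1$ many dense sets in one model. By Lemma \ref{standard}(b), it is enough to stop at a suitable countable stage.

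\begin{proposition}\label{ssp}
Suppose that $\mathsf R(\lambda)$ holds and that $P\subseteq P_0$ is stationary in $\mu$. Then the poset $\St$ of stationary subsets of $P$, ordered by inclusion, is ssp.
\end{proposition}
\begin{proof}
Fix regular $\theta_0<\theta$ with $\St\in H(\theta_0)\in H(\theta)$.
\begin{steps}
\item\label{catch} \textbf{Claim.} For every dense $E\subseteq\St$, there is $h_E:H(\theta_0)^{<\omega}\to H(\theta_0)$ with the following property. If $Y\prec H(\theta_0)$ is thin and closed under $h_E$, $\St\in Y$, and $Y\cap\mu\in P$, then some $a\in E$ satisfies
$$Y[a]\cap\mu=Y\cap\mu\in a.$$

Otherwise the family $\mathcal B$ of those $Y$ for which there is no such $a$ is stationary. Apply $\mathsf R(\lambda)$ to $\mathcal B$ to obtain $e:\mu\to K$. Then $\mathcal B^e\in\St$, so there is $a\in E$ with $a\subseteq\mathcal B^e$. Take $Y'\prec H(\theta_0)$ with $a,e\in Y'$ and $x:=Y'\cap\mu\in a$. Then $Y:=e[x]$ belongs to $\mathcal B$, and $Y\cap\mu=x$. But $Y\subseteq Y[a]\subseteq Y'$, so $Y[a]\cap\mu=x\in a$. This is a contradiction.
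\item Fix $p\in\St$, a stationary $S\subseteq\omega_1$, and ordinal names $(\tau_\alpha:\alpha<\omega_1)$. Let $E_\alpha$ be the set of conditions which decide $\tau_\alpha$. For infinite $\delta\in S$, let $\mathcal G_\delta$ be the family of thin $Y\subseteq H(\theta_0)$ such that $Y\cap\mu\in p$ and
$$\forall\alpha<\delta\ \exists a\in\St\cap Y\ (Y\cap\mu\in a\text{ and }a\Vdash\tau_\alpha<\delta).$$
\item We show that $\bigcup_\delta\mathcal G_\delta$ is stationary in $H(\theta_0)$. Let $h:H(\theta_0)^{<\omega}\to H(\theta_0)$. Take a thin $X_0\prec H(\theta)$ which contains $h$, $\St$, $H(\theta_0)$ and $(h_{E_\alpha}:\alpha<\omega_1)$, with $x:=X_0\cap\mu\in p$. We build a continuous increasing sequence of thin $X_\alpha\prec H(\theta)$, for $\alpha<\omega_1$, with $X_\alpha\cap\mu=x$.

Given $X_\alpha$, the set $Y:=X_\alpha\cap H(\theta_0)$ is thin and satisfies the hypotheses of \ref{catch} for $E_\alpha$. Let $a_\alpha\in E_\alpha$ be the resulting condition, and put $X_{\alpha+1}:=X_\alpha[a_\alpha]$. All functions $\St\to\mu$ lie in $H(\theta_0)$, so $X_{\alpha+1}\cap\mu=Y[a_\alpha]\cap\mu=x$. Lemma \ref{thin} keeps the models thin.

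Choose an infinite $\delta\in S$ closed under the map that sends $\alpha$ to the value which $a_\alpha$ gives to $\tau_\alpha$. Then $X_\delta\cap H(\theta_0)$ belongs to $\mathcal G_\delta$ and is closed under $h$.
\item Thin sets contain $\omega_1$, so by pressing down some $\mathcal G_\delta$ is stationary. Apply $\mathsf R(\lambda)$ to it, obtaining $e$, and put $q:=\mathcal G_\delta^e$. Then $q\leq p$.
\item Let $\alpha<\delta$ and $r\leq q$. For each $x\in r$, there is $\xi\in x$ such that $x\in e(\xi)\in\St$ and $e(\xi)\Vdash\tau_\alpha<\delta$. One $\xi$ works on a stationary $r'\subseteq r$, and then $r'\leq e(\xi)$. Hence $q\Vdash\tau_\alpha<\delta$, and Lemma \ref{standard}(b) applies.\qedhere
\end{steps}
\end{proof}

We need the following known facts about Martin's Maximum.
\begin{enumerate}[label=(M\arabic*)]
\item If $\kappa$ is supercompact, a poset of size $\kappa$ forces $\MM$. Under $\MM$, $\rho^{\aleph_1}=\rho$ for all regular $\rho\geq\omega_2$ \cite{FMS}.
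\item Under $\MM$, every ssp poset is semiproper \cite{She87}.
\item Under $\MM$, if $\Q$ is ssp and $\theta$ is regular and large enough, then for stationarily many $X\prec H(\theta)$ with $\omega_1\subseteq X$ and $|X|=\aleph_1$, some filter on $\Q$ meets $E\cap X$ for every dense $E\in X$ \cite[proof of Theorem 2.53]{Woo}.
\item $\MM$ is preserved by $\omega_2$-directed closed forcing \cite{Lar}.
\end{enumerate}

\begin{proposition}\label{bound}
Suppose that $\MM$ and $\mathsf R(\lambda)$ hold. If $\phi$ is ssp-consistent and $|\phi|\leq\lambda$, then $\ell_{\mathrm{ssp}}(\phi)=\ell_{\mathrm{sp}}(\phi)\leq2^{\lambda^+}$.
\end{proposition}
\begin{proof}
Write the problem of $\phi$ as $\Hi=\{w_\eta:\eta<\lambda\}$ and $\dd=\{D_\xi:\xi<\lambda\}$. Let $\Q$ be an ssp poset and $\dot F$ a $\Q$-name for a solution.
\begin{steps}
\item Let $P$ be the set of $x\in P_0$ for which there is a filter $F_x$ on $\Hi$ such that
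$$\forall\xi\in x\cap\lambda\ \exists\eta\in x\cap\lambda\ (w_\eta\in F_x\cap D_\xi).$$
Fix such a filter for each $x\in P$.
\item $P$ is stationary. Given $h:\mu^{<\omega}\to\mu$, choose $\rho\in(\lambda,\mu)$ of cofinality $\omega$ and closed under $h$. Take $X$ and a filter $g$ as in (M3), where $X$ contains $h$, $\rho$, $\Q$, $\dot F$ and the two enumerations. Then $x:=X\cap\rho$ is cofinal in $\rho$ and closed under $h$. The filter $\{w:\exists b\in g,\ b\Vdash w\in\dot F\}$ shows that $x\in P$.
\item The poset $\St$ of Proposition \ref{ssp} is therefore ssp. By (M1), it has size at most $2^\mu$.
\item If $G\subseteq\St$ is generic, then $\{w:\exists a\in G\ \forall x\in a\ (w\in F_x)\}$ is a filter on $\Hi$. It meets each $D_\xi$: we can shrink any condition so that all its members contain $\xi$, and then press down to fix $\eta$. So $\ell_{\mathrm{ssp}}(\phi)\leq2^\mu$, and (M2) gives the equality.\qedhere
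\end{steps}
\end{proof}

It remains to obtain $\mathsf R(\lambda)$ for all $\lambda$ at once. For this we use the usual iteration of L\'evy collapses.

\begin{proof}[Proof of Theorem \ref{C}(b)]
Let $\Omega$ be a Mahlo limit of supercompact cardinals. By (M1) and the L\'evy--Solovay theorem, we may also assume $\MM$.
\begin{steps}
\item Let $\mu_0:=\omega_2$, and let $\mu_{i+1}$ be the least supercompact above $\mu_i$. For a limit $i<\Omega$ and $\sigma:=\sup_{k<i}\mu_k$, let $\mu_i$ be $\sigma$ if $\sigma$ is regular and $\sigma^+$ otherwise. In the second case $2^\sigma=\sigma^+$, by Solovay's theorem. Let $W$ be the extension by the Easton support iteration of the posets $\Col(\mu_i,{<}\mu_{i+1})$, $i<\Omega$.
\item The first $i$ stages have size at most $\mu_i$, and the rest is forced to be $\mu_i$-directed closed. So in $W$, the regular cardinals in $[\omega_2,\Omega)$ are the $\mu_i$, and $2^{\mu_i}=\mu_{i+1}=\mu_i^+$. Moreover, $\Omega$ and the unboundedly many inaccessible $i<\Omega$ with $\mu_i=i$ remain inaccessible. By (M4), $W\models\MM$.
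\item Let $\lambda\in[\omega_1,\Omega)$ be a cardinal of $W$, with successor $\mu=\mu_i$, and let $\delta:=\mu_{i+1}$. We verify $\mathsf R(\lambda)$ in $W$. Let $V_1$ be the extension by the first $i$ stages. Then $\delta$ is supercompact in $V_1$, and $W=V_1[G][H]$, where $G$ is generic for $\Col(\mu,{<}\delta)$ and $H$ is generic for a separative $\delta$-directed closed poset $\mathbb T$.

Fix in $W$ a stationary family $\mathcal S$ of thin subsets of $K_0:=H(\theta)^W$. Take a sufficiently large $\rho=\rho^{<\mu}$, above the sizes of $K_0$ and of the iteration. Let $j:V_1\to M$ witness that $\delta$ is $\rho$-supercompact.
\item We lift $j$ in a $\mu$-closed extension of $W$. A separative $\mu$-closed poset of size $\rho$ which collapses $\rho$ to $\mu$ is equivalent to $\Col(\mu,\rho)$.\footnote{See \cite[Section 14]{Cum}.} Hence in $M[G]$, the poset $\mathbb L:=\Col(\mu,[\delta,j(\delta)))$ is equivalent to $\mathbb T\times\mathbb L$. If $L\subseteq\mathbb L$ is generic over $W$, then $j$ lifts to $j:V_1[G]\to M[G][H][L]$.

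The target model contains the directed set $j[H]$, which has size less than $j(\delta)$ there and so has a lower bound in $j(\mathbb T)$. The target is closed under sequences of length less than $\mu$ in $W[L]$, so $j(\mathbb T)$ is $\mu$-closed in $W[L]$. Forcing below the lower bound, we obtain $j:W\to M^*$ with $j[\rho]\in M^*$ and $|\rho|^{M^*}=\mu$.
\item The set $K:=j[K_0]$ belongs to $M^*$, contains $\mu$, and has size $\mu$ there. For $X\in\mathcal S$, we have $j(X)=j[X]\subseteq K$. By Lemma \ref{thin}(d), $\mathcal S$ is still stationary in $K_0$. Hence $j(\mathcal S)\cap\mathcal P(K)$ is stationary in $K$ in $M^*$. Since $j(\mu)=\mu$, elementarity gives $\mathsf R(\lambda)$ in $W$.
\item By Proposition \ref{bound}, the model $(V_\Omega)^W$ is as required.\qedhere
\end{steps}
\end{proof}

\section{AS Goodness Without an Inaccessible}\label{AS}

In \cite{KV}, a problem is shown to be ssp-consistent if it is \emph{AS-good} at an inaccessible $\kappa$ above its rank. This means that embeddings as in the next theorem exist in $V^{\Col(\omega,<\kappa)}$ for all solutions in that model. Since this collapse absorbs small posets, AS goodness implies the hypothesis below for some $\lambda<\kappa$. The use of $j$ in the proof is the idea of Asper\'o and Schindler \cite{AS}. A presentation of their argument through infinitary logic appears in \cite{Via21}.

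\begin{theorem}
Suppose that $\lambda\geq\omega_1$ and that $(\Hi,\dd)\in H(\lambda^+)$ is a problem. Suppose that for every stationary $S\subseteq\omega_1$ and every solution $F$ added by a poset of size at most $2^\lambda$, some further generic extension has
\begin{parts}
\item an elementary $j:V\to M$, with $M$ transitive and $\mathrm{crit}(j)=\omega_1^V\in j(S)$,
\item a solution $F^*\supseteq j[F]$ of $j(\Hi,\dd)$.
\end{parts}
Then an ssp poset of size at most $2^\lambda$ adds a solution.
\end{theorem}
\begin{proof}
\hfill
\begin{steps}
\item Consider the formulas built from the atoms $w\in\Hi$ by countable conjunctions and arbitrary disjunctions. A filter satisfies the atom $w$ iff it contains $w$. Call a formula \emph{possible} iff some solution in some generic extension satisfies it. This is absolute between transitive models of $\ZFC$, because it says that Player II wins a Model Existence Game, which is closed.

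Let $\Q$ consist of the possible formulas in $H(\lambda^+)$. Put $\psi\leq\chi$ iff, in all generic extensions, every solution which satisfies $\psi$ satisfies $\chi$. Then $|\Q|\leq2^\lambda$.
\item\label{shrink} Every possible $\psi$ is implied by a member of $\Q$. Take a hull of size $\lambda$ in a sufficiently correct $V_\alpha$, containing $\psi$ and the transitive closure of $\{\Hi,\dd\}$ pointwise, and collapse it. The image of $\psi$ arises from $\psi$ by discarding disjuncts, so it implies $\psi$. It is possible, as we see by forcing over the collapsed hull.
\item Fix $p\in\Q$, a stationary $S$, and a sequence $\vec\tau$ of $\omega_1$ many ordinal names. Let $g\ni p$ be generic. By density, $F:=g\cap\Hi$ is a solution, and every disjunction in $g$ has a disjunct in $g$. Take $j$ and $F^*$ as in the hypothesis. Since $j$ maps countable sets pointwise, an induction shows that $F^*$ satisfies $j(\psi)$ for all $\psi\in g$.
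\item Let $\delta:=\omega_1^V$, which is countable in $M$. Each $\tau_\alpha$ is decided by a member of $g$, so $F^*$ satisfies the formula
$$j(p)\wedge\bigwedge_{\alpha<\delta}\bigvee\{\chi\in j(\Q):\chi\Vdash^M j(\vec\tau)_\alpha<\delta\}$$
of $M$. By absoluteness and elementarity, there is in $V$ an infinite $\delta'\in S$ such that
$$p\wedge\bigwedge_{\alpha<\delta'}\bigvee\{\chi\in\Q:\chi\Vdash\tau_\alpha<\delta'\}$$
is possible.
\item By \ref{shrink}, some $q\in\Q$ implies this formula. Then $q\leq p$. For each $\alpha<\delta'$, every extension of $q$ is compatible with a condition that forces $\tau_\alpha<\delta'$, so $q$ forces this. By Lemma \ref{standard}(b), $\Q$ is ssp.\qedhere
\end{steps}
\end{proof}

\end{document}
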